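\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cC{\mathcal C}
\newcommand\cN{\mathcal N}
\newcommand\gI{\mathfrak I}
\newcommand\gC{\mathfrak C}
\newcommand\ga{\mathfrak a}
\newcommand\gk{\mathfrak k}
\newcommand\gl{\mathfrak l}
\newcommand\gm{\mathfrak m}
\newcommand\gn{\mathfrak n}
\newcommand\gp{\mathfrak p}
\newcommand\gt{\mathfrak t}
\newcommand\sU{\mathsf U}
\newcommand\id{\mathrm{id}}
\newcommand\Sym{\mathrm{Sym}}

\title{\bf THE RANGE OF THE GLOBAL QUANTUM DUALITY PRINCIPLE FOR SUBGROUPS AND HOMOGENEOUS SPACES}
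\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciccoli and Gavarini introduced four duality maps between quantum subgroups and quantum homogeneous spaces of mutually dual Poisson groups. Their reciprocity theorem assumes that the quantizations are strict, i.e.\ flat. We replace this assumption with necessary and sufficient conditions, for groups of finite or infinite dimension.

A coideal subalgebra $\cC$ of a quantized function algebra satisfies reciprocity exactly when $\cC/(q-1)\cC$ is commutative and the square of its augmentation ideal contains no nonzero invariant subspace. A quantum subgroup with bounded torsion defines a chain of classical subgroups, and satisfies reciprocity exactly when it is proper at every level of the chain and a condition on connected components holds. We also give criteria inside the quantized enveloping algebra. They answer in the negative a question of Ciccoli and Gavarini on weak quantizations, and they identify the double dual in the unipotent and graded cases.
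\end{abstract}

\section{Introduction}

Drinfeld's quantum duality principle \cite{Dr,Ga1} turns a quantized function algebra $F$ of a Poisson group $G$ into a quantized enveloping algebra $U=F^\vee$ of the dual Lie bialgebra. Gavarini \cite{Ga2} studied it over $\C[q,q^{-1}]$. Ciccoli and Gavarini extended it to subgroups, first formally \cite{CG1} and then globally \cite{CG2}.

They consider left ideals which are coideals, $\cI\subseteq F$ and $\gI\subseteq U$, and subalgebras which are left coideals, $\cC\subseteq F$ and $\gC\subseteq U$. Four maps carry these objects from one Hopf algebra to the other. Call an object \emph{reflexive} if it equals its double dual. The main results of \cite{CG2}, Theorems 5.11 and 5.12, say that strict quantizations are reflexive, and that reflexive ones specialize to complementary dual subgroups. Reflexive objects are also shown to be proper. Two problems remain: to say which objects are reflexive, and to find the limit of the double dual of an arbitrary $\gI$ or $\gC$. The second is the question in \cite[Remark 5.14]{CG2}.

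Later work concerns strict coideal subalgebras in particular quantum groups. Song \cite{So} treats quantum symmetric pairs by a direct argument. Lu, Wang and Weekes \cite{LWW} treat twisted Yangians, where the group has infinite dimension, under an assumption on lifts of bases. K.~Lu \cite[Appendix A]{Lu} verifies that assumption for homogeneous twisted Yangians.

\smallskip
The purpose of this paper is to determine the reflexive objects. Put $h=q-1$. We allow $G$ to be any connected affine group scheme, and prove the following.

\begin{itemize}
\item[--] An object $\cC$ is reflexive if and only if $\cC/h\cC$ is commutative and the square of its augmentation ideal contains no nonzero $G$-stable subspace (Theorem \ref{thmC}). There is no hypothesis on $\cC$.
\item[--] The $h$-torsion of $F/\cI$ defines a chain of subgroups $K_0\supseteq K_1\supseteq\dots\supseteq K_\infty$. If this torsion is bounded, as it is whenever $F$ is Noetherian, then $\cI$ is reflexive if and only if all the ideals $\{x: h^ix\in\cI\}$ are proper and $K_i=K_i^\circ K_\infty$ for all $i$ (Theorem \ref{thmI}).
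\item[--] An object $\gI$ with bounded torsion and $K_\infty$ connected is reflexive if and only if it is proper and satisfies an algebraicity condition. For unipotent $G$, properness alone is necessary and sufficient (Theorem \ref{thmgI}).
\item[--] In the graded case, $\gC$ is reflexive if and only if $\gC/h\gC$ is generated by primitive elements (Theorem \ref{thmgC}).
\end{itemize}

The gain over strictness is real: every connected coisotropic subgroup has a reflexive quantization in every $F$, whereas it may have no strict one. The answer to the question of \cite{CG2} is negative for both types, even for proper quantizations. Corollary \ref{corQ} describes what holds instead. The strict case (Theorem \ref{strict}) is essentially due to \cite{CG2} in finite dimension. Our proof works in any dimension and needs no assumption on lifts.

We fall short of a full description in three respects. We do not treat unbounded torsion for $\cI$ and $\gI$. For disconnected $K_\infty$, and for ungraded $\gC$, we describe the reflexive objects of $U$ only as the duals of those in Theorems \ref{thmI} and \ref{thmC}.

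Some statements of \cite{CG2} need amending, so we use none of its results. In particular, its object $\gI^!$ is not always a coideal, and not every quantized enveloping algebra has the form $F^\vee$. These points, and the counterexamples just mentioned, are worked out in Section \ref{examples}.

\section{General Theory}

This section collects the classical facts we need. For a subset $X$ of a Hopf algebra we put $X^+=X\cap\ker\epsilon$. We set $\nabla=\Delta-\Delta^{\rm op}$, $\delta_0=\epsilon$ and $\delta_n=(\id-\epsilon)^{\otimes n}\Delta^n$, where $\Delta^n$ is the iterated coproduct with $n$ tensor factors. Let $\sigma_j$ exchange the factors $j$ and $j+1$, and let a superscript $(j)$ on a map mean that it acts on factor $j$. Coassociativity gives
\begin{equation}\label{delta}
\delta_{a+b}=(\delta_a\otimes\delta_b)\Delta,\qquad
\delta_{n+1}=\delta_2^{(j)}\delta_n,\qquad
(1-\sigma_j)\delta_{n+1}=\nabla^{(j)}\delta_n .
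\end{equation}

\subsection{Subgroups and homogeneous spaces}

Let $G$ be a connected affine group scheme over $\C$, with function algebra $\cO$ and augmentation ideal $\gm$. Put $\gt=\gm/\gm^2$, a Lie coalgebra. For a closed subgroup $K$ we write $I_K$ for its ideal, $K^\circ$ for its identity component, $\gk$ for its Lie algebra and $\gk^\perp$ for the image of $I_K$ in $\gt$. The symbol $\sU$ denotes universal enveloping algebras.

Facts (G1)--(G3) below are standard for algebraic groups. They extend to $G$ because $\cO$ is a directed union of finitely generated Hopf subalgebras. ``Solvable'' and ``unipotent'' refer to all algebraic quotients.

\begin{itemize}
\item[(G1)] The ideals of $\cO$ which are coideals are the $I_K$, and $I_K\cap\gm^2=\gm I_K$. One has $K_1^\circ\subseteq K_2$ if and only if $\gk_2^\perp\subseteq\gk_1^\perp$.
\item[(G2)] The \emph{Taylor series} of $\varphi\in\cO$ along $K$ is the sequence of images of the $\delta_n(\varphi)$ in $(\gt/\gk^\perp)^{\otimes n}$. It is a linear form on $\sU(\gk)$, and it is zero if and only if $\varphi$ vanishes on $K^\circ$.
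\item[(G3)] Let $K$ be unipotent. Its closed subgroups are connected, and they correspond to the Lie coideals of $\gt$ containing $\gk^\perp$. The Taylor series of regular functions on $K$ are exactly the finitely supported sequences which define linear forms on $\sU(\gk)$.
\item[(G4)] Let $\gt$ be any complex Lie algebra. The left coideal subalgebras of $\sU(\gt)$ are the $\sU(\gl)$, and its left ideals which are coideals are the $\sU(\gt)\gl$, where $\gl$ is a Lie subalgebra \cite{Ne}. The primitive elements of $\sU(\gt)/\sU(\gt)\gl$ form the space $\gt/\gl$.
\end{itemize}

A left coideal subalgebra $A\subseteq\cO$ is a subalgebra stable under left translations. Its \emph{stabilizer} is the subgroup $K$ with $I_K=\cO A^+$. Clearly $A\subseteq\cO^K$.

\begin{lemma}\label{classical}
Let $A$ and $K$ be as above.
\begin{itemize}
\item[(a)] The natural map $A^+/(A^+)^2\to\gt$ is an isomorphism onto $\gk^\perp$.
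\item[(b)] For each $G$-equivariant $A$-module $M$, the map $M\otimes_A\Sym_A^n(A^+)\to M$ is injective.
\item[(c)] If $G$ is solvable and $A$ contains every character of $G$ trivial on $K^\circ$, then $K$ is connected and $A=\cO^K$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A$ as a directed union of finitely generated left coideal subalgebras $A_\mu$, with stabilizers $K_\mu$. The orbit $G/K_\mu$ of the base point of $\mathrm{Spec}\,A_\mu$ is open and dense, so the base point is smooth. This gives (a) for $A_\mu$. It also gives $\Sym^n_{A_\mu}(A_\mu^+)=(A_\mu^+)^n$, since $A_\mu^+$ is locally generated by a regular sequence \cite{Mi}. The module $M$ is a directed union of finitely generated equivariant $A_\mu$-modules, and these are locally free on the orbit. This gives (b) for $A_\mu$. Both claims pass to the limit.

For (c), the ideal of the complement of $G/K_\mu$ is nonzero and $G$-stable. By the Lie--Kolchin theorem it contains a character $\chi$, necessarily trivial on $K$. Then $\cO^{K_\mu}=A_\mu[\chi^{-1}]\subseteq A$, and the union of these algebras is $\cO^K$. Every character trivial on $K^\circ$ lies in $A$, hence is trivial on $K$. So $K$ and $K^\circ$ have the same image in the quotient of $G$ by its unipotent radical. Since unipotent groups are connected, $K=K^\circ$.
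\end{proof}

\subsection{Coisotropic subgroups}

If $G$ is a Poisson group, $\gt$ is the dual Lie bialgebra, denoted $\mathfrak g^*$ in \cite{CG2}. A connected subgroup $K$ is coisotropic when $I_K$ is closed under the Poisson bracket, or equivalently when $\gk^\perp$ is a Lie subalgebra. The \emph{coisotropic interior} $\mathring\gl$ of a Lie subalgebra $\gl\subseteq\gt$ is the largest Lie subalgebra of $\gl$ which is a Lie coideal of $\gt$.

\subsection{Layers}

From now on $R$ is a principal ideal domain containing $\C$, and $h\in R$ is a nonzero element with $R/hR=\C$. The main case is $R=\C[q,q^{-1}]$, $h=q-1$. ``Torsion'' means $h$-power torsion, except that our Hopf algebras are torsion-free over $R$, hence flat. For an $R$-module $M$, let $M[h^i]$ be the kernel of $h^i$, and call $M_i=h^iM/h^{i+1}M$ the $i$-th \emph{layer}.

\begin{lemma}\label{tensor}
The submodule $(M\otimes N)[h^i]$ is the image of $M[h^i]\otimes N+M\otimes N[h^i]$. The rule $h^ia\otimes h^ib\mapsto h^i(a\otimes b)$ defines a natural isomorphism $M_i\otimes_\C N_i\cong(M\otimes N)_i$.
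\end{lemma}

\begin{proof}
The first claim is clear for cyclic modules, and is compatible with direct sums and directed limits. The second follows, since $M_i$ is the reduction of $M/M[h^i]$ modulo $h$.
\end{proof}

In particular, if $h^m$ kills the torsion of $M$ and of $N$, it kills that of $M\otimes N$. A torsion element of $M\otimes N$ divisible by $h^m$ is then zero.

\section{Strict, proper and bounded quantizations}

We fix a torsion-free Hopf $R$-algebra $F$ with $F/hF=\cO$. We put $J=F^+$ and
\[ U=F^\vee=\sum_{n\ge0}h^{-n}J^n\subseteq F[h^{-1}]. \]
Reduction modulo $h$, in $F$ or in $U$, is denoted by $\pi$. In Proposition \ref{pair} we check that $\pi(U)=\sU(\gt)$. To compare with the statements of \cite{CG2} about $U_q(\mathfrak g)$, exchange the names of the two dual groups.

\begin{definition}
Let $H$ be $F$ or $U$. A submodule $X\subseteq H$ has \emph{ideal type} if it is a left ideal and a two-sided coideal (so $\epsilon(X)=0$). It has \emph{algebra type} if it is a unital subalgebra with $\Delta X\subseteq H\otimes X$. The letters $\cI,\cC$ denote objects of these two types in $F$, and $\gI,\gC$ denote objects of these types in $U$. Any such $X$ is a \emph{weak} quantization of $\pi(X)$.

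We call $X$ \emph{strict} if $X\cap hH=hX$. An object $X\subseteq F$ is \emph{proper} if $[X,X]\subseteq hX$. An object $X\subseteq U$ is \emph{proper} if $\nabla X\subseteq h(X\otimes U+U\otimes X)$.
\end{definition}

These are the notions of \cite[\S3]{CG2}, except that we do not require $\pi(\cC)$ to be a full algebra of invariants. The \emph{subgroup of} $\cI$ is the $K$ with $\pi(\cI)=I_K$. The \emph{subgroup of} $\cC$ is the stabilizer of $\pi(\cC)$. The \emph{Lie algebra of} $\gI$ or $\gC$ is the $\gl$ given by (G4).

For any submodule $X\subseteq H$ put
\[ X^{(i)}=\{x\in H: h^ix\in X\}. \]
The $i$-th layer of $H/X$ is $\pi(H)/\pi(X^{(i)})$. If $X$ has ideal type, then so has $X^{(i)}$, by Lemma \ref{tensor}. Thus an object $\cI$ determines the subgroups $K_0\supseteq K_1\supseteq\cdots$ of the $\cI^{(i)}$. Likewise an object $\gI$ determines the Lie algebras $\gl_0\subseteq\gl_1\subseteq\cdots$ of the $\gI^{(i)}$.

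\begin{definition}
An object $X$ of ideal type is \emph{bounded} if $X^{(m)}=X^{(m+1)}$ for some $m\geq1$. We then put $X^{(\infty)}=X^{(m)}$, which is strict. For $X=\cI$ we also put $K_\infty=K_m$.
\end{definition}

Boundedness is automatic if $H$ is left Noetherian. Since $X^{(i)}\cap hH=hX^{(i+1)}$, descending induction on $i$ gives the following test.

\begin{lemma}\label{test}
If $X\subseteq Y$, $X^{(m)}=Y^{(m)}$, and $\pi(X^{(i)})=\pi(Y^{(i)})$ for all $i<m$, then $X=Y$.\qed
\end{lemma}

\section{Quantum duality principle}

As in \cite[Definition 4.2]{CG2}, let $\cI^\curlyvee=U\cdot h^{-1}\cI$, and let $\cC^\triangledown$ be the unital subalgebra generated by $h^{-1}\cC^+$. Computing $\Delta$ on generators shows that they have ideal type and algebra type in $U$, respectively. In the commutative case these constructions are closely related to N\'eron blow-ups \cite{WW}. The next lemma controls them without any strictness assumption.

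\begin{lemma}\label{rees}
Let $\cC$ be proper, and assume that $B=h^{-1}(\cC\cap hF)$ is a subalgebra of $F$. Then $\ga=hB+B\cC^+$ is a two-sided ideal of $B$, and $B\cap h^k\cC^\triangledown\subseteq\ga^k$ for all $k$.
\end{lemma}

\begin{proof}
Note that $B$ is a left coideal containing $\cC$, and that $A:=\pi(\cC)=\cC/hB$. By properness, $[\cC,hB]\subseteq h\cC\cap h^2F=h^2B$. So $\cC$ is central in $\bar B=B/hB$, and $\bar B$ is an equivariant $A$-module. It follows that $\ga$ is two-sided and that $\ga^n=h\ga^{n-1}+B(\cC^+)^n$.

Consider the map
\[ B\times(\cC^+)^{\times n}\longrightarrow\ga^n/h\ga^{n-1},\qquad (b,c_1,\dots,c_n)\mapsto bc_1\cdots c_n . \]
It depends only on the classes of its arguments modulo $hB$, and it is $\cC$-balanced. It is symmetric in the $c_j$, because $[\cC^+,\cC^+]\subseteq h\cC^+$. Hence it induces a surjection $\bar B\otimes_A\Sym^n_A(A^+)\to\ga^n/h\ga^{n-1}$. The composite with the natural map to $\bar B$ is injective by Lemma \ref{classical}(b). Therefore
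\[ \ga^n\cap hB=h\ga^{n-1}. \]
Now $\cC^\triangledown$ lies in the increasing union of the $h^{-n}\ga^n$. If $b\in B\cap h^k\cC^\triangledown$, then $h^{n-k}b\in\ga^n$ for some $n\ge k$. Cancelling one factor $h$ at a time gives $b\in\ga^k$.
\end{proof}

The following is due to Gavarini \cite{Ga2}; we include the short proof.

\begin{proposition}\label{pair}
\begin{itemize}
\item[(a)] The map $y\mapsto\pi(h^{-1}y)$, for $y\in J$, induces an isomorphism $\sU(\gt)\cong U/hU$ of Hopf algebras.
\item[(b)] For $y\in F$, the element $\Theta_n(y):=h^{-n}\delta_n(y)$ lies in $U^{\otimes n}$. Modulo $h$ it is the $n$-th term of the Taylor series of $\pi(y)$ along $G$. In particular $h^{-1}\nabla$ induces the cobracket of $\gt$.
\item[(c)] $F=U':=\{x\in U:\delta_n(x)\in h^nU^{\otimes n}\ \text{for all }n\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma \ref{rees} with $\cC=F$ gives $J\cap h^2U=J^2+hJ$. So $\gt$ embeds in $U/hU$ as a Lie algebra of primitive elements, and it generates $U/hU$. A coalgebra map from $\sU(\gt)$ which is injective on $\gt$ is injective \cite[5.3.3]{Mo}. This proves (a). Claim (b) follows from $\delta_n(y)\in J^{\otimes n}$, and it gives $F\subseteq U'$.

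Let $x\in U'$, and take $k\ge0$ minimal with $y=h^kx\in F$. If $k>0$, then $\pi(y)\ne0$ but its Taylor series vanishes. This contradicts (G2).
\end{proof}

Put $\gI_{[n]}=\sum_jU^{\otimes(j-1)}\otimes\gI\otimes U^{\otimes(n-j)}$. By Proposition \ref{pair}(c), the other two maps of \cite{CG2} are
\begin{align*}
\gI^!&=\{y\in J:\Theta_n(y)\in\gI_{[n]}\ \text{for all }n\ge1\},\\
\gC^\Lsh&=\{y\in F:\Theta_n(y)\in U^{\otimes(n-1)}\otimes\gC\ \text{for all }n\ge1\}.
\end{align*}
Since $\gI^!$ need not be a coideal (\S\ref{alg}), we define $\gI^\sharp$ to be the largest coideal of $F$ contained in $\gI^!$. It equals $\gI^!$ whenever the latter is a quantum subgroup at all.

\begin{proposition}\label{adjoint}
\begin{itemize}
\item[(a)] $\gI^\sharp$ is the largest coideal of $F$ contained in $h\gI$. It has ideal type.
\item[(b)] $\gC^\Lsh$ is the largest left coideal of $F$ contained in $R+h\gC$. It has algebra type.
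\item[(c)] $\cI^\curlyvee\subseteq\gI\iff\cI\subseteq\gI^\sharp$, and $\cC^\triangledown\subseteq\gC\iff\cC\subseteq\gC^\Lsh$.
\item[(d)] If $K$ is the subgroup of $\cI$ or $\cC$, then the Lie algebra of $\cI^\curlyvee$ or $\cC^\triangledown$ is generated by $\gk^\perp$. It equals $\gk^\perp$ if $\cI$ or $\cC$ is proper.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We have $\gI^!\subseteq h\gI$. Conversely, let $N\subseteq h\gI$ be a coideal of $F$. Then $\delta_n(N)$ lies in $\sum J\otimes\dots\otimes N\otimes\dots\otimes J\subseteq h^n\gI_{[n]}$, so $N\subseteq\gI^!$. Finally, $FN$ is again a coideal contained in $h\gI$.

(b) Put $M=F\cap(R+h\gC)$. By flatness, the largest left coideal in $M$ is $\Delta^{-1}(F\otimes M)$. It is a subalgebra because $M$ is. It lies in $\gC^\Lsh$, since $\delta_n$ maps it into $J^{\otimes(n-1)}\otimes h\gC$.

Conversely, let $y\in\gC^\Lsh$, and let $w$ be the image of $\Delta y$ in $F\otimes(F/M)$. It is torsion, because $\Delta y\in U\otimes\gC$. For every $n\ge0$,
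\[ (\Theta_n\otimes\id)\Delta y=\Theta_n(y)\otimes1+h\Theta_{n+1}(y) \]
lies in $U^{\otimes n}\otimes F$ and in $U^{\otimes n}\otimes(R+h\gC)$, hence in $U^{\otimes n}\otimes M$. So all the maps $\Theta_n\otimes\id$ kill $w$. If $w\ne0$, some nonzero multiple of $w$ lies in $\cO\otimes_\C(F/M)[h]$. On that space these maps are jointly injective, by Proposition \ref{pair}(b) and (G2). Thus $w=0$.

(c) follows from (a) and (b). For (d), reduce the generators modulo $h$, and note that $[h^{-1}x,h^{-1}y]=h^{-1}(h^{-1}[x,y])$.
\end{proof}

An object is \emph{reflexive} if it equals its double dual, formed with $\curlyvee$ and $\sharp$, or with $\triangledown$ and $\Lsh$. By (c), an object is reflexive if and only if it is a dual. The duality maps are mutually inverse bijections between the reflexive objects of $F$ and those of $U$.

\section{Duality maps}

We begin with the behaviour of the maps with respect to properness and torsion. Claim (1) is the analogue of the properness statements in \cite[\S5]{CG2}.

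\begin{proposition}\label{basic}
\begin{enumerate}
\item $\cI^\curlyvee$, $\gI^\sharp$ and $\gC^\Lsh$ are proper.
\item $(\gI^\sharp)^{(i)}=(\gI^{(i)})^\sharp$ for all $i$.
\item If $\cI$ is proper, then $(\cI^\curlyvee)^{(1)}=(\cI^{(1)})^\curlyvee$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $x\in\cI$ we have $\nabla(h^{-1}x)\in h^{-1}(\cI\otimes J+J\otimes\cI)\subseteq h(\cI^\curlyvee)_{[2]}$. The identity $\nabla(uv)=\nabla(u)\Delta(v)+\Delta^{\rm op}(u)\nabla(v)$ extends this to all of $\cI^\curlyvee$.

On $F$ write $\{a,c\}=h^{-1}[a,c]$. Then
\[ h^{-1}[a\otimes b,c\otimes d]=\{a,c\}\otimes bd+ca\otimes\{b,d\}=\{a,c\}\otimes db+ac\otimes\{b,d\}. \]
Let $N=\gI^\sharp$, a left ideal, and suppose that one of $a,b$ and one of $c,d$ lie in $N$. Use the second expression when $b,c\in N$, and the first in the other three cases. We find that $N+\{N,N\}$ is a coideal. It lies in $h\gI$, because $\{x,y\}=h[h^{-1}x,h^{-1}y]$. By maximality, $\{N,N\}\subseteq N$. For $N=\gC^\Lsh$, the first expression shows likewise that $N+\{N,N\}$ is a left coideal contained in $R+h\gC$.

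(2) The left side is a coideal contained in $h\gI^{(i)}$. Conversely, $h^i(\gI^{(i)})^\sharp$ is a coideal contained in $h\gI$.

(3) Put $\gI=\cI^\curlyvee$ and $M=U\cI^{(1)}=h(\cI^{(1)})^\curlyvee$. Then $h\gI\subseteq M\subseteq\gI\cap hU$, and we must show that $M=\gI\cap hU$.

Let $K$ be the subgroup of $\cI$. The map $\cI\to\gI/M$, $x\mapsto h^{-1}x$, kills $J\cI$ and $\cI\cap hF=h\cI^{(1)}$. By (G1) it induces a map $s\colon\gk^\perp\to\gI/M$, whose image generates $\gI/M$ as a $\sU(\gt)$-module. Properness gives
\[ \xi\,s(\eta)-\eta\,s(\xi)=s([\xi,\eta])\qquad(\xi,\eta\in\gk^\perp). \]
These are defining relations for the module $\sU(\gt)\gk^\perp$. Indeed, they come from the Chevalley--Eilenberg resolution for $\gk^\perp$, and $\sU(\gt)$ is free over $\sU(\gk^\perp)$. So $s$ extends to a surjection $\sU(\gt)\gk^\perp\to\gI/M$, and its composite with $\pi$ is the identity. Hence $\pi$ is injective on $\gI/M$.
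\end{proof}

\begin{theorem}\label{strict}
Strict objects of all four types are reflexive, and their duals are strict. For strict $\gI$ and $\gC$ one has
\[ \gI^\sharp=\gI^!=\gI\cap F,\qquad \gC^\Lsh=\gC\cap F. \]
If $\gl$ is the Lie algebra of $\gI$ or $\gC$, the subgroup $K$ of the dual satisfies $\gk^\perp=\gl$. If $G$ is solvable and $\pi(\gC^\Lsh)$ contains all characters trivial on $K^\circ$, then $K$ is connected and $\pi(\gC^\Lsh)=\cO^K$.
\end{theorem}

\begin{proof}
Strict objects of $F$ are proper, since $[F,F]\subseteq hF$. For strict $\cI$, Proposition \ref{basic}(3) shows that $\cI^\curlyvee$ is strict.

Let $\cC$ be strict, with subgroup $K$. By Lemma \ref{classical}(a), the map $c\mapsto h^{-1}c$ on $\cC^+$ induces a Lie algebra map $\gk^\perp\to\cC^\triangledown/h\cC^\triangledown$. The resulting map from $\sU(\gk^\perp)$ is onto, and its composite with the map to $\sU(\gt)$ is injective. So $\cC^\triangledown$ is strict.

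Let $\gI$ be strict. The tensor square of $F/(\gI\cap F)$ has no torsion, so $\gI\cap F$ is a coideal. It lies in $\gI\cap hU=h\gI$, hence equals $\gI^\sharp$ and $\gI^!$, and it is strict. In the same way $\gC^\Lsh=\gC\cap F$ for strict $\gC$.

Thus all four maps preserve strictness, and none changes the localization $X[h^{-1}]$ of a strict $X$. A strict submodule is determined by its localization, so strict objects are reflexive. The last claims follow from Proposition \ref{adjoint}(d) and Lemma \ref{classical}(c).
\end{proof}

We now drop strictness, starting with the two types in $F$.

\begin{theorem}\label{thmI}
A bounded $\cI$ is reflexive if and only if, for every $i\ge0$,
\begin{itemize}
\item[(i)] $\cI^{(i)}$ is proper, and
\item[(ii)] $K_i=K_i^\circ K_\infty$.
\end{itemize}
In that case $\cI^\curlyvee$ is bounded, and its chain of Lie algebras is $\gl_i=\gk_i^\perp$.
\end{theorem}

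\begin{proof}
Assume (i). By Proposition \ref{basic}(3) and induction, $(\cI^\curlyvee)^{(i)}=(\cI^{(i)})^\curlyvee$. This gives the last claim. Let $\cI'=(\cI^\curlyvee)^\sharp\supseteq\cI$, with chain $K_i'\subseteq K_i$. Proposition \ref{basic}(2) shows that $\cI'^{(i)}$ is the double dual of $\cI^{(i)}$. So $\cI'^{(m)}=\cI^{(m)}$ by Theorem \ref{strict}, and $K'_i\supseteq K_\infty$. Moreover $\cI'^{(i)}\subseteq h(\cI^{(i)})^\curlyvee$ gives $\gk_i'^\perp\subseteq\gk_i^\perp$, that is, $K_i'\supseteq K_i^\circ$. If (ii) holds, then $K_i'=K_i$, and $\cI'=\cI$ by Lemma \ref{test}.

Conversely, let $\cI=\gI^\sharp$. Condition (i) follows from Proposition \ref{basic}(1),(2). By (2) it is enough to prove (ii) for $i=0$.

Suppose that (ii) fails. Then $K_\infty$ lies in an open and closed subgroup $K'\subsetneq K_0$. Choose $f\in\cI^{(\infty)}$ such that $\pi(f)$ is $0$ on $K'$ and $1$ on the rest of $K_0$. Put $Q=F/\cI$, and let $T=\cI^{(\infty)}/\cI$ be its torsion, so $h^mT=0$. Define
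\[ Z=\{\tau\in T:(1-f)^k\tau=0\ \text{for some }k\}. \]
This is an $F$-submodule, because $(\mathrm{ad}f)^m(F)\subseteq h^mF$. We have $(f^2-f)Q\subseteq hQ$, so $(f^2-f)^mT\subseteq T\cap h^mQ=0$. Hence $Z$ contains the class of $f^{m+1}$. Let $\cJ$ be the preimage of $Z$ in $F$. It strictly contains $\cI$, and $\pi(\cJ)\supseteq I_{K'}$.

We claim that $\cJ$ is a coideal. Put $Q'=F/\cJ$. The function $\Delta\pi(f)$ vanishes on $K'\times K'$, so $\Delta(f)$ maps $Q'\otimes Q'$ into $h(Q'\otimes Q')$. For $x\in\cJ$, the image $w$ of $\Delta x$ in $Q'\otimes Q'$ is torsion, and is killed by a power of $1-\Delta(f)$. So $w$ is divisible by $h^m$, and $w=0$.

Finally, for $x\in\cJ$ both $h^mx$ and some $(1-f)^kx$ lie in $\cI\subseteq h\gI$. Since $f\in hU$, we can write $(1-f)^k=1-hu$ with $u\in U$. Then $x\equiv(hu)^mx\equiv0$ modulo the left ideal $h\gI$. Thus $\cJ\subseteq\gI^\sharp=\cI$, a contradiction.
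\end{proof}

The algebra $\bar\cC=\cC/h\cC$ is a left $\cO$-comodule algebra. It is a subalgebra of $\cO$ only when $\cC$ is strict. Let $\gn$ be its augmentation ideal.

\begin{theorem}\label{thmC}
An object $\cC$ is reflexive if and only if $\bar\cC$ is commutative and $\gn^2$ contains no nonzero subcomodule.
\end{theorem}

\begin{proof}
Commutativity of $\bar\cC$ is the same as properness.

Let $\cC=\gC^\Lsh$, which is proper by Proposition \ref{basic}(1). Let $W\subseteq\gn^2$ be a subcomodule, and let $\widetilde W\subseteq\cC$ be its preimage. Then $\pi(\widetilde W)$ is a left coideal of $\cO$ contained in $\gm$, so it is zero. Thus $h^{-1}\widetilde W$ is a left coideal of $F$. It lies in $R+h\gC$, because $\widetilde W\subseteq h\cC+(\cC^+)^2\subseteq hR+h^2\gC$. By maximality $h^{-1}\widetilde W\subseteq\cC$, that is, $W=0$.

Conversely, assume the two conditions. The kernel of $\bar\cC\to\cO$ is a subcomodule of $\gn$. Its square is a subcomodule of $\gn^2$, hence zero. With $B$ as in Lemma \ref{rees}, this says that $(hB)^2\subseteq h\cC\cap h^2F=h^2B$. So $B$ is a subalgebra and that lemma applies.

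Put $\cC'=(\cC^\triangledown)^\Lsh$, and consider the subcomodule $W=(\cC\cap h\cC')/h\cC$ of $\bar\cC$. Its elements are represented by products $hx\in\cC$ with $x\in\cC'^+$. For such $x$ we have $x\in B\cap h\cC^\triangledown\subseteq hB+B\cC^+$. Since $hB\subseteq hR+\cC^+$, we get
\[ hx\in h(hB)+(hB)\cC^+\subseteq h\cC+(\cC^+)^2 . \]
So $W\subseteq\gn^2$, and $W=0$. This means that $\cC'/\cC$ has no torsion. But $\cC'\subseteq\cC[h^{-1}]$, so $\cC'=\cC$.
\end{proof}

We turn to the two types in $U$. Let $\gI$ be proper. Put $P=U/\gI$, with layers $P_i=\sU(\gt)/\sU(\gt)\gl_i$. The map $h^{-1}\nabla$ descends to $P$, hence to each $P_i$. So $\gl_i$ is a Lie coideal, and $\gk_i:=(\gt/\gl_i)^*$ is a Lie algebra.

We now view $\Theta_n$ as a map $F\to P^{\otimes n}$. Say that $y\in J$ has \emph{depth} $N$ if $\Theta_n(y)\in h^NP^{\otimes n}$ for all $n$. Its \emph{$N$-th symbol} is then the sequence $\theta=(\theta_n)$ of the classes of the $\Theta_n(y)$ in $P_N^{\otimes n}$ (Lemma \ref{tensor}). By \eqref{delta},
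\[ \delta_2^{(j)}\Theta_n=h\Theta_{n+1},\qquad (1-\sigma_j)\Theta_{n+1}=(h^{-1}\nabla)^{(j)}\Theta_n . \]
The first identity shows that $\theta_n\in(\gt/\gl_N)^{\otimes n}$. The second shows that $\theta$ is a linear form on $\sU(\gk_N)$. For $y=h^Nz$, the symbol is the Taylor series of $\pi(z)$ along $\gk_N$.

\begin{definition}
A proper $\gI$ is \emph{algebraic} if the following holds for every $N$. There is a connected closed subgroup $K_N$ with $\gk_N^\perp=\gl_N$, and every $N$-th symbol is the Taylor series of a regular function on $K_N$.
\end{definition}

\begin{theorem}\label{thmgI}
Let $\gI$ be bounded, and assume that the subgroup $K_\infty$ of $\cN=\gI^{(\infty)}\cap F$ is connected.
\begin{enumerate}
\item $\gI$ is reflexive if and only if it is proper and algebraic. In that case $\gI^!=\gI^\sharp$, and its chain of subgroups is $(K_i)$.
\item A proper $\gI$ is algebraic if $\gl_0=\gk^\perp$ for a unipotent subgroup $K$.
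\end{enumerate}
In particular, if $G$ is unipotent, a bounded $\gI$ is reflexive if and only if it is proper.
\end{theorem}

\begin{proof}
(1) Let $\gI$ be reflexive, and put $\cI=\gI^\sharp$. By Proposition \ref{basic}, $\gI$ is proper and $\cI$ is bounded, with $\cI^{(\infty)}=\cN$. By Theorem \ref{thmI}, the subgroups $K_i$ of $\cI$ are connected, and $\gk_i^\perp=\gl_i$.

Let $y$ have depth $N$. Suppose that $y\in\cI+h^iz$ with $z\in J$ and $i<N$; this holds for $i=0$. The $i$-th symbol of $y$ vanishes, so $\pi(z)\in I_{K_i}$ by (G2). Hence $z\in\cI^{(i)}+hJ$, and $y\in\cI+h^{i+1}J$. By induction $y\in\cI+h^Nz$ for some $z\in J$. The $N$-th symbol of $y$ is then the Taylor series of $\pi(z)$. So $\gI$ is algebraic.

Conversely, let $\gI$ be proper and algebraic. By Theorem \ref{strict}, $\cN=(\gI^{(\infty)})^!$ and $\gk_\infty^\perp=\gl_m$. Thus $K_\infty\subseteq K_i$ for all $i$, and $h^m\cN\subseteq\gI^!\subseteq\cN$. We first prove
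\begin{equation}\label{lay}
\pi\big((\gI^!)^{(i)}\big)=I_{K_i}.
\end{equation}
The inclusion $\subseteq$ follows from (G2) by taking $i$-th symbols. For the other we may assume $i<m$. Lift $\varphi\in I_{K_i}$ to $y_0\in\cN$. Then $h^iy_0$ has depth $i+1$.

Suppose that $y\in\cN$ has depth $N$. Its symbol is the Taylor series of some $\psi\in\cO/I_{K_N}$. Since $\Theta_n(y)$ vanishes in $(U/\gI^{(\infty)})^{\otimes n}$, the function $\psi$ vanishes on $K_\infty$. So $\psi$ lifts to some $z\in\cN$, and $y-h^Nz\in\cN$ has depth $N+1$.

Starting from $h^iy_0$, we reach an element $y\in h^i(y_0+h\cN)$ of depth $m$. Each $\Theta_n(y)$ is torsion and divisible by $h^m$, hence zero. So $y\in\gI^!$, and \eqref{lay} is proved.

Next we show that $\gI^!$ is a coideal. Put $Q=F/\gI^!$. For $y\in\gI^!$, let $w$ be the image of $\Delta y$ in $Q\otimes Q$. It is torsion, because $\cN$ is a coideal. If $w\ne0$, it has a nonzero class in some layer, and by \eqref{lay} this layer is the function algebra of $K_i\times K_i$. On it the maps $\Theta_a\otimes\Theta_b$ induce the Taylor coefficients, so they are jointly injective. But $(\Theta_a\otimes\Theta_b)w=\Theta_{a+b}(y)=0$ for all $a,b\ge0$. Thus $w=0$, and $\gI^!=\gI^\sharp$.

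Finally, put $\gI'=(\gI^!)^\curlyvee\subseteq\gI$. Then $\gI'^{(i)}$ contains $((\gI^!)^{(i)})^\curlyvee$. By \eqref{lay} it has the same reduction as $\gI^{(i)}$, and by Theorem \ref{strict} it equals $\gI^{(i)}$ for $i=m$. Lemma \ref{test} gives $\gI'=\gI$.

(2) The subgroups $K_N\subseteq K$ exist by (G3). Also by (G3), each $z\in F$ satisfies $\Theta_a(z)\in hP^{\otimes a}$ for all large $a$. Now
\[ \Theta_{a_0+\dots+a_N}(y)=(\Theta_{a_0}\otimes\dots\otimes\Theta_{a_N})\Delta^{N+1}(y), \]
and $\Delta^{N+1}(y)$ is a finite sum of pure tensors. So $\Theta_n(y)\in h^{N+1}P^{\otimes n}$ for all large $n$. Every $N$-th symbol therefore has finite support, and (G3) applies.
\end{proof}

For the last type, $\bar\gC=\gC/h\gC$ is a left $\sU(\gt)$-comodule algebra. Call $p\in\bar\gC$ \emph{primitive} if $\Delta p=\pi(p)\otimes1+1\otimes p$. By the \emph{graded case} we mean that $R=\C[h]$ with $\deg h=1$, that $F$ is a graded Hopf algebra, and that $U$ has no negative degrees. The proof below adapts the usual leading-term argument for Hopf algebras (cf.~\cite{EK,Ga1}) to a comodule algebra which does not embed in $\sU(\gt)$.

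\begin{theorem}\label{thmgC}
\begin{enumerate}
\item If $\gC$ is reflexive, then $\bar\gC$ is generated by primitive elements.
\item If $\bar\gC$ is generated by primitive elements, then for every $s\ge1$ each primitive element has a lift $x\in\gC^+$ with
\begin{equation}\label{lift}
\delta_n(x)\in h^{\min(n-1,s)}\,U^{\otimes(n-1)}\otimes\gC\qquad\text{for all }n\ge1 .
\end{equation}
\item In the graded case, a homogeneous $\gC$ is reflexive if and only if $\bar\gC$ is generated by primitive elements.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $c\in\cC^+$ we have $\delta_2(h^{-1}c)\in J\otimes h^{-1}\cC^+\subseteq hU\otimes\cC^\triangledown$. So the generators of $\cC^\triangledown$ have primitive classes.

(2) Let $\gp$ be the Lie algebra of primitive elements, and put $\gl=\pi(\gp)$. The coaction takes values in $\sU(\gl)\otimes\bar\gC$. For $s=1$ any lift in $\gC^+$ will do. Suppose that $x$ satisfies \eqref{lift} for $s$. For $n\ge s+1$, let $\theta_n$ be the class of $h^{-s}\delta_n(x)$ in $\sU(\gt)^{\otimes(n-1)}\otimes\bar\gC$. Then $\theta_{n+1}=\delta_2^{(j)}\theta_n$ for all $j$, so $\theta_n=0$ for large $n$. If $\theta_n=0$ for all $n\ge s+2$, then $x$ satisfies \eqref{lift} for $s+1$.

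Otherwise let $d\ge s+2$ be maximal with $\theta_d\ne0$. From $\theta_{d+1}=0$ we get $\theta_d\in\gt^{\otimes(d-1)}\otimes\gp$. Now use the last identity in \eqref{delta}, together with $\nabla U\subseteq hU\otimes U$ and $d-1\ge s+1$. It shows that $\theta_d$ is symmetric in its first $d-1$ factors, and that $(\id\otimes\pi)\theta_d$ is symmetric in all $d$ factors. Since $\theta_d=\delta_2^{(d-1)}\theta_{d-1}$, its factor $d-1$ lies in $\gl$. By symmetry, so do the preceding factors.

Split $\gp=\gl\oplus\mathfrak z$ as a vector space, with $\mathfrak z=\gp\cap\ker\pi$. We have shown that $\theta_d\in S^d\gl\oplus(S^{d-1}\gl\otimes\mathfrak z)$, where $S^d$ denotes symmetric tensors. For $p_1,\dots,p_d\in\gp$,
\[ \delta_d(p_1\cdots p_d)=\sum_{\rho\in\mathfrak S_d}\pi(p_{\rho(1)})\otimes\dots\otimes\pi(p_{\rho(d-1)})\otimes p_{\rho(d)},\qquad \delta_{d+1}(p_1\cdots p_d)=0 . \]
So $\theta_d=\delta_d(\bar z)$ for a sum $\bar z$ of such products. Lift $\bar z$ to $z\in\gC^+$ and replace $x$ by $x-h^sz$. This preserves \eqref{lift} and the class of $x$, and it lowers $d$. Finitely many steps complete the induction.

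(3) For a homogeneous primitive element, the lifts in (2) can be taken homogeneous. If $s>\deg x$, then \eqref{lift} forces $\delta_n(x)=0$ for $n>s$. So $hx\in\gC^\Lsh$. Hence $\gC=(\gC^\Lsh)^\triangledown+h\gC$, and induction on the degree gives $\gC=(\gC^\Lsh)^\triangledown$.
\end{proof}

We can now return to the question in \cite[Remark 5.14]{CG2}. It asks whether the double dual of a weak quantization $\gI$ or $\gC$ of $\gl$ is a quantization of $\mathring\gl$.

\begin{corollary}\label{corQ}
Let $X$ be $\gI$ or $\gC$, with Lie algebra $\gl$, and let $K$ be the subgroup of its dual. The double dual of $X$ has Lie algebra $\gk^\perp$, and $\gk^\perp\subseteq\mathring\gl$.
\begin{itemize}
\item[(a)] If $G$ is unipotent and $\gI$ is bounded, the double dual is the largest proper object of ideal type contained in $\gI$.
\item[(b)] In the graded case, the double dual of a homogeneous $\gC$ is the largest homogeneous $\gC'\subseteq\gC$ of algebra type such that $\gC'/h\gC'$ is generated by primitive elements.
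\item[(c)] For both types, the inclusion $\gk^\perp\subseteq\mathring\gl$ can be strict, even when $X$ is proper.
\end{itemize}
\end{corollary}

\begin{proof}
The dual is proper, so the double dual has Lie algebra $\gk^\perp$ by Proposition \ref{adjoint}(d). This is a Lie subalgebra of $\gl$ and a Lie coideal. By Proposition \ref{adjoint}(c), the double dual is the largest reflexive object contained in $X$. So (b) follows from Theorem \ref{thmgC}.

For (a), the sum of all proper objects of ideal type in $\gI$ is proper, and it contains the double dual. It also contains $h^m\gI^{(\infty)}$, so it is bounded. By Theorem \ref{thmgI} it is reflexive. Claim (c) is proved in \S\ref{neg} and \S\ref{alg}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Strict quantizations}

The De Concini--Procesi integral form $F$ of a Drinfeld--Jimbo algebra specializes to the function algebra of the dual Poisson group, which is solvable \cite{DP}. For any left coideal subalgebra $\mathbb B$ over the fraction field, $\mathbb B\cap F$ and $\mathbb B\cap U$ are strict. Theorem \ref{strict} thus relates their limits for every $\mathbb B$; the case of quantum symmetric pairs is the subject of \cite{So}.

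A Yangian has the form $F^\vee$ with $G$ unipotent, by \cite[Theorem A.21]{FT}. Hence $\pi(\gC^\Lsh)=\cO^K$ for every strict $\gC$, homogeneous or not. Moreover, each element of its Lie algebra has a lift $x$ with $hx\in\gC^\Lsh$. For homogeneous twisted Yangians this is in \cite{LWW,Lu}.

In general one cannot say more than Theorem \ref{strict} does. Let $F=R[t^{\pm1}]$ with $t$ group-like. The objects $(t^2-1)$ and $R[t]$ are strict, so they are duals of strict objects. The first has a disconnected limit, and the limit of the second is not an algebra of invariants. This amends Propositions 5.9 and 5.7(3) of \cite{CG2}.

\subsection{Reflexive, strict and proper are all different}\label{diff}

For a connected subgroup $K$ put $\cI_K=J\cap\pi^{-1}(I_K)$. It has ideal type, and $\cI_K^{(1)}=J$. By Theorem \ref{thmI}, it is reflexive exactly when $K$ is coisotropic. Thus every connected coisotropic subgroup has a reflexive quantization.

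A strict one need not exist. Let $F=R[\alpha,\beta,\gamma]$, with $\alpha,\beta$ primitive and $\delta_2(\gamma)=h\,\alpha\otimes\beta$. Let $K=\{\gamma=0\}$, and suppose that $\cI$ is a strict quantization of $K$. Pick $\gamma+hz\in\cI$. The element $h^{-1}\nabla(\gamma+hz)$ vanishes in $(F/\cI)^{\otimes2}$, which has no torsion. But it reduces to $\alpha\otimes\beta-\beta\otimes\alpha\neq0$ on $K\times K$.

Properness does not imply reflexivity. If $K$ is not coisotropic, $h\cI_K$ is proper but violates condition (i) of Theorem \ref{thmI}. In $R[t^{\pm1}]$, the ideal $(t^2-1,\,h(t-1))$ satisfies (i) but not (ii). In $F=R[\beta]$, the proper subalgebra $R[h\beta]$ is not reflexive by Theorem \ref{thmC}, because its reduction has trivial coaction and $\gn^2\neq0$.

\subsection{The double dual of a weak quantization}\label{neg}

Take $F=R[\alpha,\beta,\gamma]$ as above. Then $U=R[a,b,c]$, where $a=\alpha/h$, $b=\beta/h$, $c=\gamma/h$, and $\delta_2(c)=h^2a\otimes b$. The ideal $\gI=(c,h^2b)$ is a bounded weak quantization of $\gl=\C c=\mathring\gl$.

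Let $d_a,d_b,d_c\colon U\to R$ be the coefficients of $a,b,c$. Then $(d_a\otimes d_b)\nabla=h^2d_c$, and $d_a,d_b$ map $\gI$ into $h^2R$. If $hx\in\gI^!$, then $\nabla x\in h\gI_{[2]}$, so $d_c(x)\in hR$. As $\pi(x)\in\gl$, we get $\pi(x)=0$. So even with the original map $!$, the double dual $(\gI^!)^\curlyvee$ has limit $0$.

For algebra type, take $F=R[\alpha,\beta]$ and $U=R[a,b]$. Let $\gC=R[u,v]$, with $u=a+hb^2$ and $v=hb$. This is a weak quantization of $\gl=\C a=\mathring\gl$, and it is proper because $U$ is cocommutative. The coaction on $\bar\gC=\C[u,v]$ is
\[ u\mapsto a\otimes1+2b\otimes v+1\otimes u,\qquad v\mapsto1\otimes v . \]
If $p$ is primitive, both $\partial_up$ and $v\,\partial_up$ are constant. So $p\in v\C[v]$, and $\pi(p)=0$. The elements of $h^{-1}(\gC^\Lsh)^+$ have primitive classes in $\bar\gC$. Hence the double dual has Lie algebra $0$.

\subsection{Global obstructions}\label{alg}

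Algebraicity cannot be dropped from Theorem \ref{thmgI}. Let $F=R[s^{\pm1},t^{\pm1}]$ with $s,t$ group-like, and put $a=(s-1)/h$, $b=(t-1)/h$. The ideal $\gI=(a-hb,\,h^2b)$ of $U$ is a coideal, and it is proper. Here $P=R[b]/(h^2b)$, $K_0=K_1=\{s=1\}$, and $K_\infty$ is trivial.

In $P^{\otimes n}$ one has $\Theta_1(s^k)=khb$, and $\Theta_n(s^k)=0$ for $n\ge2$. So $s^k-1$ has depth $1$, and its symbol is the Taylor series of $k\log t$. For $k\ne0$ this is not regular, so $s^k-1$ has no lift in $\gI^!$. Now $\pi(\gI^\sharp)$ is a Hopf ideal contained in $(s-1)$, hence of the form $(s^k-1)$. Therefore $\pi(\gI^\sharp)=0$, and the double dual has Lie algebra $0$ instead of $\mathring\gl=\C a$. On the other hand $(s-1)^2\in\gI^!$. So $\gI^!$ is not a coideal, contrary to \cite[Proposition 5.5]{CG2}.

The grading cannot be dropped from Theorem \ref{thmgC}(3). Let $F=R[\beta]$ and $\gC=R[\beta,x]$, with $x=(\beta+\beta^2)/h$. Then $\bar\gC=\C[\beta,x]/(\beta+\beta^2)$ is generated by the primitive elements $\beta$ and $x(1+2\beta)$. Every element of $R+h\gC$ takes the same value modulo $h$ at $\beta=0$ and at $\beta=-1$. For $y\in\gC^\Lsh$ this applies to all translates of $\pi(y)$. So the polynomial $\pi(y)$ is periodic, hence constant. The double dual thus lies in $F$, and it misses $x$.

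\subsection{The ambient enveloping algebra}

We have assumed throughout that $U=F^\vee$. According to \cite[Theorem 4.1]{CG2}, quoted from \cite{Ga2}, every torsion-free Hopf algebra specializing to an enveloping algebra has this form. The following example shows that it must be kept as a hypothesis.

Let $R=\C[q,q^{-1}]$ and $H=R[b,c]/(b^2-2c-hc^2)$. Put $a=1+hc$, so that $a^2-hb^2=1$. The formulas
\[ \Delta b=b\otimes a+a\otimes b,\qquad \Delta c=c\otimes1+1\otimes c+hc\otimes c+b\otimes b \]
make $H$ a torsion-free Hopf algebra, with $\epsilon(b)=\epsilon(c)=0$ and $H/hH=\sU(\C b)$. Over $\C((\sqrt h))$ it becomes the Laurent polynomial ring in the group-like element $g=a+\sqrt h\,b$.

Let $d\colon H\to R$ be the derivation at the counit with $d(b)=1$ and $d(c)=0$. For $f=\sum_kf_kg^k\in H$ and $n\ge1$,
\[ d^{\otimes n}\delta_n(f)=h^{n/2}\sum_kf_kk^n . \]
If $f\in H'$, the sum $\sum_kf_kk^n$ has $h$-adic valuation at least $n/2$ for every $n$. Inverting a Vandermonde matrix shows that the same holds for each $f_k$ with $k\ne0$. So these coefficients vanish, and $H'=R$. By Proposition \ref{pair}(c), $H$ is not of the form $F^\vee$. Here reciprocity already fails for the strict object $\gC=H$.

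\end{document}
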